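\documentclass[onecolumn]{elsarticle}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\E}{\mathbf{E}\,}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\begin{frontmatter}

\title{Maximum power of port-Hamiltonian heat engines\\ driven by a linear network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine the largest power that a cyclic heat engine can draw from the thermal noise of a linear passive network. The network may contain resistors at several temperatures and is accessible only through its ports. The engine is any time-varying port-Hamiltonian system, linear or not and of any dimension, in contact with an ambient bath. We prove that the maximum power is half a squared distance between the stochastic realizations of the port noise and the equilibrium noise models of the port impedance. Linear engines approach this limit, and it can be computed by semidefinite programming.
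In particular, we solve in closed form the hot $RC$ circuit behind a lossy wire studied by Delvenne and Sandberg. The optimal engine is an inductor in series with a zero-temperature resistor. Their optimal Maxwell demon and the Curzon--Ahlborn engine are its two limiting cases.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Carnot's theorem limits the efficiency of a heat engine but not its power. Novikov \cite{novikov} and Curzon and Ahlborn \cite{CA} obtained a limit on power by inserting thermal conductances between the baths and a reversible engine. With a single conductance $k$ towards a source of temperature $T$, and heat rejected at temperature $T_0$, this limit is $k(\sqrt{T}-\sqrt{T_0})^2$. The model postulates a law of heat transfer, and it assumes that the working medium has a temperature.

Neither assumption is available for a small circuit or mechanical device. The source is then an open dynamical system driven by Johnson--Nyquist noise \cite{nyquist}, and the engine is a feedback controller that must itself obey the laws of physics. This point of view goes back to Brockett and Willems \cite{BW}. Delvenne and Sandberg \cite{DS} developed it for time-varying port-Hamiltonian systems, and solved two problems on a hot $RC$ circuit. They found the optimal non-cyclic extraction of work through a resistive but noiseless wire. For a lossless wire, they optimized a family of four-leg cycles of a variable capacitor. This leaves open the best cyclic engine when the wire is resistive and noisy. It also leaves open whether nonlinear engines or engines with memory can do better, and what happens for any larger network.

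Our first result answers these questions together. For every stable and minimal linear passive network, with any number of ports and of bath temperatures, we find the exact maximum power over all cyclic port-Hamiltonian engines (Theorem~\ref{thm:main}). The idea is that an engine cannot tell apart two networks that behave alike at their ports. The Second Law may therefore be applied with any storage function of the impedance and any realization of the noise, physical or not. We show that the best of these bounds is sharp, because the Lagrange multiplier of the minimization describes an optimal linear engine.

Our second result is the explicit solution for the circuit of \cite{DS}. Let $\tau_2=R_2C$ be its time constant and $\kappa=R_\epsilon/R_2$ the relative resistance of the wire, which is at the ambient temperature $T_0$. The maximum power is
\begin{equation}
P^\star=\frac{1}{\tau_2}\left(\sqrt{1+\kappa}-\sqrt{\kappa}\right)^2
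\left(\sqrt{T+\kappa T_0}-\sqrt{(1+\kappa)T_0}\right)^2 .
\label{eq:rc}
\end{equation}
For $T_0\to0$ this is the power of the demon of \cite{DS}, and for $\kappa\to0$ it is the Curzon--Ahlborn power.

The nearest later work is \cite{SDNM}, where the work of a demon with noisy measurements is maximized by Kalman filtering and the cost of running that demon is evaluated afterwards; see also \cite{HS}. Here the cost is part of the objective. The thermodynamics of linear systems and of driven $RLC$ networks is developed in \cite{DS17,FDE}. Trade-offs between power and efficiency for arbitrary potentials follow from the entropy balance of the physical state \cite{SST,DeSa}. In our setting that balance corresponds to one particular choice of storage function and realization, and is in general not sharp. Optimal cycles are known for Brownian particles whose potential is controlled directly \cite{DKL,FTCG,MTFCG}, and limits on the efficiency of deterministic port-Hamiltonian converters are studied in \cite{PWSF}. To our knowledge, the exact power available through the ports of a general noisy network has not been determined before.

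We borrow storage functions from \cite{willems} and stochastic realizations from \cite{faurre,LP}. The upper bound is proved in the manner of the integral fluctuation theorems \cite{jarzynski,seifert}. Semidefinite programs for linear control with a price on information appear in \cite{TEM}. The emulation of active circuits by variable lossless elements, followed by an isothermal reset, is taken from \cite{DS}.

Section~\ref{sec:model} defines sources and engines, and Section~\ref{sec:models} states the main theorem. The upper bound is the subject of Section~\ref{sec:bound}, and the optimal engines that of Section~\ref{sec:engines}. Section~\ref{sec:examples} gives closed forms. The longer proofs are collected in the Appendix.

\section{Sources and engines}
\label{sec:model}

Boltzmann's constant is one, $T_0>0$ is the ambient temperature, and the letter $B$ denotes standard Brownian motions, independent for different subscripts. We use electrical terms: $u\in\R^m$ is the vector of port currents, and $\phi$ is the time integral of the port voltages.

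\begin{definition}
A \emph{source} is a linear dissipative port-Hamiltonian system with state $x\in\R^n$, energy $\frac12|x|^2$ and equations
\begin{equation}
\begin{aligned}
dx&=(Ax+gu)\,dt+\textstyle\sum_{i\ge1}\sqrt{2T_iR_i}\,dB_i,\\
d\phi&=(g^Tx+R_\epsilon u)\,dt+\sqrt{2T_0R_\epsilon}\,dB_0 .
\end{aligned}
\label{eq:source}
\end{equation}
Here $A=J-R$ with $J=-J^T$ and $R=\sum_{i\ge1}R_i$ a finite sum, $R_i\succeq0$, $T_i>0$ and $R_\epsilon\succeq0$. We assume that $A$ is Hurwitz, $(A,g)$ is controllable and $(g^T,A)$ is observable. The initial state is the open-circuit steady state, a centred Gaussian vector whose covariance $X_0$ solves
\[
AX_0+X_0A^T+2D=0,\qquad D=\textstyle\sum_{i\ge1}T_iR_i .
\]
\end{definition}

Comparing Lyapunov equations gives $X_0\succeq(\min_{i\ge1}T_i)I\succ0$. The matrix $R_\epsilon$ describes the wires, which are at the ambient temperature. Hotter wires would make the problem ill-posed, through the ultraviolet catastrophe discussed in \cite{DS}.

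\begin{definition}
\label{def:engine}
An \emph{engine} is a system with state $\xi\in\R^d$, for any $d$, obeying the Stratonovich equation
\begin{equation}
d\xi=J_c\nabla H\,dt-b\circ\left(b^T\nabla H\,dt+\sqrt{2T_0}\,dB_c\right)-g_c\circ d\phi,
\qquad u=g_c^T\nabla H .
\label{eq:engine}
\end{equation}
The Hamiltonian $H$ and the matrices $J_c=-J_c^T$, $b$, $g_c$ are smooth functions of $(\xi,t)$ on successive closed time intervals, and $H$ is continuous in $t$. We require that
\begin{itemize}
\item $J_c\nabla H$ and the columns of $b$ and $g_c$ are divergence-free in $\xi$;
\item $\xi(0)$ is independent of $x(0)$ and of the noises, and has a density $\rho_c$ for which $H(\xi(0),0)$ and $\ln\rho_c(\xi(0))$ are integrable;
\item the solution does not explode, and $\E\int_0^t(|u|^2+|\partial_tH|)\,dt'<\infty$ for all $t$;
\item $\int e^{-H(\xi,t)/T_0}d\xi$ is bounded on bounded time intervals.
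\end{itemize}
The \emph{work} and the \emph{power} delivered by the engine are
\[
W(t)=-\E\int_0^t\partial_tH\,dt',\qquad \bar w=\limsup_{t\to\infty}\frac{W(t)}{t}.
\]
The engine is \emph{cyclic} if $H,J_c,b,g_c$ are periodic in $t$. We write $P^\star$ for the supremum of $\bar w$ over all cyclic engines.
\end{definition}

The first requirement is Liouville's theorem. It holds for the lossless systems of \cite{DS} written in canonical coordinates, since their input fields are Hamiltonian vector fields. The columns of $b$ are further ports, closed on resistors at the ambient temperature. Thus the engine may contain nonlinear elements, memories, switches and variable transformers, and its contact with the ambient bath may be as strong as desired. A reservoir that can only be reached through a finite conductance should be included in the source.

\section{Storage functions and noise models}
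\label{sec:models}

The ports reveal neither the energy stored in the source nor the way in which noise enters it. We describe the two ambiguities in turn.

A \emph{storage model} consists of a symmetric matrix $Q$ and matrices $\Lambda,\Gamma$ with
\begin{equation}
\Lambda\Lambda^T=-A^TQ-QA,\qquad \Lambda\Gamma^T=(Q-I)g,\qquad \Gamma\Gamma^T=2R_\epsilon .
\label{eq:kyp}
\end{equation}
These are the Kalman--Yakubovich--Popov equations \cite{willems}. They say that, without noise, the supplied power is the derivative of $\frac12x^TQx$ plus a dissipation $\frac12|\Lambda^Tx-\Gamma^Tu|^2$.

A \emph{noise model} consists of a symmetric matrix $X$ and matrices $\Sigma,\Gamma$ with
\begin{equation}
\Sigma\Sigma^T=-AX-XA^T,\qquad \sqrt{T_0}\,\Sigma\Gamma^T=(X_0-X)g,\qquad \Gamma\Gamma^T=2R_\epsilon .
\label{eq:faurre}
\end{equation}
These are the equations of stochastic realization theory \cite{faurre,LP}. They imply $X\succeq0$, and they define a fictitious source
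\begin{equation}
dx=(Ax+gu)\,dt+\Sigma\,dB,\qquad
d\phi=(g^Tx+R_\epsilon u)\,dt+\sqrt{T_0}\,\Gamma\,dB,
\label{eq:fict}
\end{equation}
with $x(0)$ centred Gaussian of covariance $X$.

We now pair a storage model and a noise model that share the same $\Gamma$, and put $Z=\Sigma\Lambda^T$. Such a pair exists for given $(Q,X,Z)$ exactly when
\begin{equation}
\mathcal M(Q,X,Z):=
\begin{pmatrix}
-AX-XA^T & Z & (X_0-X)g/\sqrt{T_0}\\
* & -A^TQ-QA & (Q-I)g\\
* & * & 2R_\epsilon
\end{pmatrix}\succeq0,
\label{eq:lmi}
\end{equation}
because $\mathcal M$ is then the Gram matrix of the rows of $\Sigma$, $\Lambda$ and $\Gamma$. Stars denote blocks given by symmetry. Let $\mathcal T$ be the set of triples $(Q,X,Z)$ satisfying \eqref{eq:lmi}. The following lemma is proved in the Appendix.

\begin{lemma}
\label{lem:basic}
(a) The set $\mathcal T$ is convex and compact, it contains $(I,X_0,0)$, and $Q\succ0$ on it.
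(b) Replacing \eqref{eq:source} by \eqref{eq:fict} does not change the law of the trajectory of any engine, and so does not change $W(t)$.
\end{lemma}

If $\frac12x^TQx$ were the true energy and all resistors were at temperature $T_0$, the fluctuation-dissipation theorem would give $\Sigma=\sqrt{T_0}\,Q^{-1}\Lambda$. We call
$\delta=\Sigma-\sqrt{T_0}\,Q^{-1}\Lambda$ the \emph{excess noise}. On its own it would inject the power
\begin{equation}
\mathcal B(Q,X,Z):=\tfrac12\tr(\delta^TQ\delta)
=-\tr(QAX)-\sqrt{T_0}\,\tr Z-T_0\tr A ,
\label{eq:B}
\end{equation}
where we used \eqref{eq:kyp} and \eqref{eq:faurre} to expand the square. The maximum power is the least excess noise power that can account for the behaviour of the ports.

\begin{theorem}
\label{thm:main}
For every source,
\begin{equation}
P^\star=\min_{(Q,X,Z)\in\mathcal T}\mathcal B(Q,X,Z).
\label{eq:main}
\end{equation}
This value is approached by cyclic engines with at most $n+m$ states, with $H$ quadratic in $\xi$, with $J_c=0$, and with $b$ and $g_c$ independent of $\xi$. If $R_\epsilon\succ0$, every local minimum in \eqref{eq:main} is global.
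\end{theorem}

Nonlinearity, non-Gaussian states and additional memory therefore bring no additional power. The proof occupies the next two sections.

\section{A finite-time Second Law at the ports}
\label{sec:bound}

Define the initial and the equilibrium free energies of an engine by
\[
\mathcal F_0=\E\left[H(\xi(0),0)+T_0\ln\rho_c(\xi(0))\right],\qquad
\mathcal F_{\rm eq}(t)=-T_0\ln\int e^{-H(\xi,t)/T_0}d\xi .
\]
The next bound, proved in the Appendix, holds at every time and does not require the engine to be cyclic.

\begin{proposition}
\label{prop:bound}
For every engine, every $(Q,X,Z)\in\mathcal T$ with $X\succ0$, and every $t\ge0$,
\begin{multline}
W(t)\le t\,\mathcal B(Q,X,Z)+\mathcal F_0-\mathcal F_{\rm eq}(t)\\
+\tfrac12\left[\tr(QX)-nT_0-T_0\ln\det(QX/T_0)\right].
\label{eq:bound}
\end{multline}
\end{proposition}

The last term is the free energy, relative to equilibrium at $T_0$, of the fictitious source with energy $\frac12x^TQx$. The difference $\mathcal F_0-\mathcal F_{\rm eq}(t)$ vanishes if the engine starts in its Gibbs state and has recovered its initial Hamiltonian at time $t$.

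\section{Optimal linear heat engines}
\label{sec:engines}

We first turn linear controllers into cyclic engines, and then extract an optimal controller from the problem \eqref{eq:main}.

\subsection{From linear controllers to cycles}

By a \emph{linear load} we mean a system
\begin{equation}
d\zeta=F\zeta\,dt-G\,d\phi,\qquad u=G^TS\zeta,\qquad S\succ0 ,
\label{eq:load}
\end{equation}
where $F$ is any square matrix. The load is \emph{stabilizing} if its interconnection with the source has a Hurwitz drift matrix. In that case let $\Xi$ be the steady-state covariance of $\zeta$.

\begin{lemma}
\label{lem:cycle}
For every stabilizing linear load, there are cyclic engines of the same dimension, and of the type described in Theorem~\ref{thm:main}, whose power is arbitrarily close to
\begin{equation}
w_{\rm net}=-\tr(SF\Xi)+T_0\tr F .
\label{eq:net}
\end{equation}
\end{lemma}

The cycle, given in the Appendix, has two strokes. In the working stroke, variable lossless elements emulate \eqref{eq:load} and deliver the first term of \eqref{eq:net}. In the return stroke, they are disconnected and brought back isothermally to their initial values. The second term is the cost of this reset.

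\subsection{The multiplier is an engine}

Fix a noise model. For an $n\times m$ matrix $K$, write $A_K=A-Kg^T$ and $\Sigma_K=\Sigma-\sqrt{T_0}\,K\Gamma$.

\begin{definition}
A \emph{design} for this noise model is a tuple $(\Omega,K,\Delta,L,\Phi)$ with $\Omega\succ0$ such that, writing $U=\Omega+\Delta$ and $L_0=L-T_0K$,
\begin{gather}
\Upsilon:=-\left(A_K\Omega+\Omega A_K^T+\Sigma_K\Sigma_K^T\right)\succeq0,\label{eq:D1}\\
AU+UA^T+gL_0^T+L_0g^T+\Sigma\Sigma^T=0,\label{eq:D2}\\
\begin{pmatrix}\Delta&L\\L^T&\Phi\end{pmatrix}\succeq0 .\label{eq:D3}
\end{gather}
It is \emph{exact} if $\Upsilon=0$. Its \emph{value} is $p=-\tr(g^TL)-\tr(R_\epsilon\Phi)$.
\end{definition}

One can think of $K$ as an observer gain, of $\Omega$ and $\Delta$ as the covariances of the estimation error and of the estimate, and of $L_0$ as $\E xu^T$. The next two propositions are proved in the Appendix.

\begin{proposition}
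\label{prop:kkt}
Let $R_\epsilon\succ0$, and let $(Q,X,Z)$ be a local minimizer of $\mathcal B$ on $\mathcal T$. Then its noise model has an exact design of value $\mathcal B(Q,X,Z)$.
\end{proposition}

\begin{proposition}
\label{prop:load}
Let $R_\epsilon\succ0$. For every exact design and every $\varepsilon>0$, there is a stabilizing linear load of dimension at most $n+m$ with $w_{\rm net}\ge p-\varepsilon$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a cyclic engine, $\mathcal F_{\rm eq}$ is bounded below. Proposition~\ref{prop:bound} then gives $\bar w\le\mathcal B$ at every point of $\mathcal T$ with $X\succ0$. These points are dense in $\mathcal T$, as one sees by taking convex combinations with $(I,X_0,0)$. Hence $P^\star\le\min_{\mathcal T}\mathcal B$.

If $R_\epsilon\succ0$, Propositions~\ref{prop:kkt} and \ref{prop:load} and Lemma~\ref{lem:cycle} give $P^\star\ge\mathcal B$ at every local minimizer. This proves all the claims in that case.

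If $R_\epsilon$ is singular, replace it by $R_\epsilon+sI$ with $s>0$, and call the new feasible set $\mathcal T_s$. An engine for the new source becomes an engine for the original one, with the same work, when the columns of $\sqrt s\,g_c$ are appended to $b$. Thus $P^\star\ge\min_{\mathcal T_s}\mathcal B$. As $s\downarrow0$, the compact sets $\mathcal T_s$ decrease to $\mathcal T$, so these minima converge to $\min_{\mathcal T}\mathcal B$.
\end{proof}

\subsection{Computation by semidefinite programming}

The objective \eqref{eq:B} is bilinear in $(Q,X)$. The problem nevertheless has a convex form. To a design we associate
\[
Y=\Omega^{-1},\qquad N=YK,\qquad \Phi_0=\Phi+T_0^2K^TYK,
\]
together with the matrix and the scalar
\begin{gather}
\mathcal S=\begin{pmatrix}
T_0Y&-\sqrt{T_0}\,I&-T_0^{3/2}N\\
*&U&-L_0\\
*&*&\Phi_0
\end{pmatrix},\label{eq:S}\\
\tilde p=-\tr(g^TL_0)-\tr(R_\epsilon\Phi_0)
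-T_0\tr\left(A+\tfrac12Y\Sigma\Sigma^T\right)+T_0\tr\left(N^T(X_0-X)g\right).
\label{eq:ptilde}
\end{gather}

Assume $R_\epsilon\succ0$. The matrices $X$ of noise models are the symmetric solutions of
\[
AX+XA^T+(X-X_0)g\,(2T_0R_\epsilon)^{-1}g^T(X-X_0)\preceq0 .
\]
Since $(g^T,A)$ is observable and $X_0$ is a solution, this Riccati inequality has a largest solution $X_+$, and $X_+$ satisfies it with equality \cite[Theorem~9.1.1]{LR}. Take the noise model $X=X_+$, $\Gamma=(2R_\epsilon)^{1/2}$, $\Sigma=(X_0-X_+)g\,\Gamma^{-1}/\sqrt{T_0}$.

\begin{proposition}
\label{prop:sdp}
For this noise model, $P^\star$ is the maximum of the affine function $\tilde p$ of $(Y,N,U,L_0,\Phi_0)$ subject to $\mathcal S\succeq0$, to the linear equation \eqref{eq:D2}, and to
\begin{equation}
\begin{pmatrix}
YA+A^TY-Ng^T-gN^T&Y\Sigma-\sqrt{T_0}\,N\Gamma\\
*&-I
\end{pmatrix}\preceq0 .
\label{eq:sdp}
\end{equation}
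\end{proposition}

One Riccati equation and one semidefinite program thus give the maximum power. The proof is in the Appendix.

\section{Explicit power limits}
\label{sec:examples}

\subsection{A hot resistor behind a lossy wire}

The source of \cite{DS} is a resistor $R_2$ of temperature $T$ in parallel with a capacitor $C$, reached through a wire $R_\epsilon$. In our notation $n=m=1$, $A=-k$ with $k=1/\tau_2$, $g=1/\sqrt C$ and $X_0=T$. Put $\kappa=R_\epsilon/R_2$, $R_\star=\sqrt{R_\epsilon R_2+R_\epsilon^2}$, and
\begin{equation}
Q=\left(\sqrt{1+\kappa}-\sqrt\kappa\right)^2,\qquad
X=\left(\sqrt{T+\kappa T_0}+\sqrt{\kappa T_0}\right)^2,\qquad T_e=QX .
\label{eq:Te}
\end{equation}

\begin{corollary}
\label{cor:rc}
For all $T,T_0,\kappa>0$, the maximum power is
$P^\star=(\sqrt{T_e}-\sqrt{T_0})^2/\tau_2$, which equals \eqref{eq:rc}. It is the net power \eqref{eq:net} of an inductor $\ell$ in series with a zero-temperature resistor $R_1$, where
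\begin{equation}
\ell=R_\star\tau_2\sqrt{T_0/T_e},\qquad R_1=R_\star\left(1-\sqrt{T_0/T_e}\right).
\label{eq:RL}
\end{equation}
\end{corollary}

The proof in the Appendix checks this circuit directly against Proposition~\ref{prop:bound}, and does not use Propositions~\ref{prop:kkt} and \ref{prop:load}. The inductor operates at the temperature $\sqrt{T_eT_0}$. For $T>T_0$, the ratio of its net power to the heat rate drawn from $R_2$ is
\begin{equation}
\eta=\frac{1-\sqrt{T_0/T_e}}{1+\sqrt{\kappa/(1+\kappa)}} .
\label{eq:eta}
\end{equation}
For $T<T_0$ the optimal resistance $R_1$ is negative.

As $T_0\to0$, the reset becomes free. Then $\ell\to0$, $R_1\to R_\star$ and $P^\star\to QT/\tau_2$, which are the optimal resistance and the long-time power found in \cite{DS}. As $\kappa\to0$, we get $T_e\to T$, with the Curzon--Ahlborn power and efficiency. For a poor wire,
\[
P^\star\sim\frac{(T-T_0)^2}{16\,\kappa^2\,T_0\,\tau_2},\qquad\kappa\to\infty .
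\]
The demon's power $QT/\tau_2$ decays only as $1/\kappa$, and the bound obtained from the physical model in the next subsection does not decay at all. Both overestimate the available power by an unbounded factor.

\subsection{General networks}

\begin{corollary}
\label{cor:bures}
Every source satisfies
\begin{equation}
P^\star\le\tr D+T_0\tr R-2\sqrt{T_0}\,\tr\left(R^{1/2}DR^{1/2}\right)^{1/2},
\label{eq:bures}
\end{equation}
with equality if $R_\epsilon=0$ and $g$ is square and invertible.
\end{corollary}

\begin{proof}
For $Q=I$ and $X=X_0$, condition \eqref{eq:lmi} reduces to
$\left(\begin{smallmatrix}2D&Z\\Z^T&2R\end{smallmatrix}\right)\succeq0$.
The largest value of $\tr Z$ under this condition is $2\tr(R^{1/2}DR^{1/2})^{1/2}$ \cite{OP}, and \eqref{eq:B} gives the right-hand side of \eqref{eq:bures}. If $R_\epsilon=0$, then \eqref{eq:lmi} forces $(Q-I)g=(X_0-X)g=0$. For invertible $g$ there is thus no other choice of $Q$ and $X$.
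\end{proof}

The right-hand side of \eqref{eq:bures} is the squared Bures--Wasserstein distance between $D$ and $T_0R$. It extends the Curzon--Ahlborn power to dissipation and noise matrices that need not commute.

An engine with $b=0$ and lossless wires never meets the ambient bath, so $T_0$ may be chosen freely, provided its partition function is finite. For two $RC$ circuits of time constant $\tau_2$ and temperatures $T_{\rm hot}$ and $T_{\rm cold}$, the best choice bounds the power of any such engine by $(\sqrt{T_{\rm hot}}-\sqrt{T_{\rm cold}})^2/(2\tau_2)$. This is twice the power of the optimal cycle in \cite{DS}, in which each bath is idle half of the time.

Theorem~\ref{thm:main} also gives a converse to Kelvin's statement of the Second Law.

\begin{corollary}
$P^\star=0$ if and only if $X_0g=T_0g$.
\end{corollary}

\begin{proof}
If $\mathcal B=0$ at a point of $\mathcal T$, then $\Sigma=\sqrt{T_0}\,Q^{-1}\Lambda$. The first equations of \eqref{eq:kyp} and \eqref{eq:faurre} give $X=T_0Q^{-1}$, and the second ones then give $X_0g=T_0g$. Conversely, if $X_0g=T_0g$, then $(I,T_0I,2\sqrt{T_0}\,R)$ lies in $\mathcal T$ and has $\mathcal B=0$.
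\end{proof}

By observability, this condition is equivalent to $g^Te^{At}X_0g=T_0\,g^Te^{At}g$ for all $t\ge0$, which is Nyquist's relation between noise and impedance at temperature $T_0$. Any departure from it that is visible at the ports can be turned into work by a cyclic engine.

\section{Conclusion}

Dissipativity theory and stochastic realization theory each attach a family of internal models to a noisy network. We have shown that the distance between the two families fixes the power that any port-Hamiltonian engine can draw from it, and that linear engines suffice.

The result has two limitations. The optimal power is approached by long cycles, in which the elements vary over a wide range and the contact with the ambient bath is strong. Also, the bound \eqref{eq:bound} is shown to be sharp in its slope, not in its constant term. The optimum for a prescribed period or a bounded range of the elements remains open, as does the case of a nonlinear source.

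\begin{thebibliography}{99}

\bibitem{novikov} I.~I. Novikov, The efficiency of atomic power stations (a review), J. Nucl. Energy II 7 (1958) 125--128.

\bibitem{CA} F.~L. Curzon, B.~Ahlborn, Efficiency of a Carnot engine at maximum power output, Am. J. Phys. 43 (1975) 22--24.

\bibitem{nyquist} H.~Nyquist, Thermal agitation of electric charge in conductors, Phys. Rev. 32 (1928) 110--113.

\bibitem{BW} R.~W. Brockett, J.~C. Willems, Stochastic control and the second law of thermodynamics, in: Proc. IEEE Conference on Decision and Control, 1978.

\bibitem{DS} J.-C. Delvenne, H.~Sandberg, Finite-time thermodynamics of port-Hamiltonian systems, Physica D 267 (2014) 123--132, arXiv:1308.1213.

\bibitem{SDNM} H.~Sandberg, J.-C. Delvenne, N.~J. Newton, S.~K. Mitter, Maximum work extraction and implementation costs for nonequilibrium Maxwell's demons, Phys. Rev. E 90 (2014) 042119.

\bibitem{HS} J.~M. Horowitz, H.~Sandberg, Second-law-like inequalities with information and their interpretations, New J. Phys. 16 (2014) 125007.

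\bibitem{DS17} J.-C. Delvenne, H.~Sandberg, Dissipative open systems theory as a foundation for the thermodynamics of linear systems, Phil. Trans. R. Soc. A 375 (2017) 20160218.

\bibitem{FDE} N.~Freitas, J.-C. Delvenne, M.~Esposito, Stochastic and quantum thermodynamics of driven RLC networks, Phys. Rev. X 10 (2020) 031005.

\bibitem{SST} N.~Shiraishi, K.~Saito, H.~Tasaki, Universal trade-off relation between power and efficiency for heat engines, Phys. Rev. Lett. 117 (2016) 190601.

\bibitem{DeSa} A.~Dechant, S.-i. Sasa, Entropic bounds on currents in Langevin systems, Phys. Rev. E 97 (2018) 062101.

\bibitem{DKL} A.~Dechant, N.~Kiesel, E.~Lutz, Underdamped stochastic heat engine at maximum efficiency, EPL 119 (2017) 50003.

\bibitem{FTCG} R.~Fu, A.~Taghvaei, Y.~Chen, T.~T. Georgiou, Maximal power output of a stochastic thermodynamic engine, Automatica 123 (2021) 109366.

\bibitem{MTFCG} O.~Movilla Miangolarra, A.~Taghvaei, R.~Fu, Y.~Chen, T.~T. Georgiou, Energy harvesting from anisotropic fluctuations, Phys. Rev. E 104 (2021) 044101.

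\bibitem{PWSF} G.~Pan, K.~Worthmann, M.~Schaller, T.~Faulwasser, Optimal energy conversion -- A port-Hamiltonian approach, arXiv:2610.21790 (2026).

\bibitem{willems} J.~C. Willems, Dissipative dynamical systems. Part II: Linear systems with quadratic supply rates, Arch. Rational Mech. Anal. 45 (1972) 352--393.

\bibitem{faurre} P.~Faurre, M.~Clerget, F.~Germain, Op\'erateurs rationnels positifs, Dunod, 1979.

\bibitem{LP} A.~Lindquist, G.~Picci, Linear Stochastic Systems, Springer, 2015.

\bibitem{jarzynski} C.~Jarzynski, Nonequilibrium equality for free energy differences, Phys. Rev. Lett. 78 (1997) 2690--2693.

\bibitem{seifert} U.~Seifert, Entropy production along a stochastic trajectory and an integral fluctuation theorem, Phys. Rev. Lett. 95 (2005) 040602.

\bibitem{TEM} T.~Tanaka, P.~Mohajerin Esfahani, S.~K. Mitter, LQG control with minimum directed information: Semidefinite programming approach, IEEE Trans. Automat. Control 63 (2018) 37--52.

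\bibitem{LR} P.~Lancaster, L.~Rodman, Algebraic Riccati Equations, Oxford University Press, 1995.

\bibitem{OP} I.~Olkin, F.~Pukelsheim, The distance between two random vectors with given dispersion matrices, Linear Algebra Appl. 48 (1982) 257--263.

\bibitem{protter} P.~E. Protter, Stochastic Integration and Differential Equations, 2nd ed., Springer, 2004.

\bibitem{kunita} H.~Kunita, Stochastic Flows and Stochastic Differential Equations, Cambridge University Press, 1990.

\bibitem{BV} S.~Boyd, L.~Vandenberghe, Convex Optimization, Cambridge University Press, 2004.

\end{thebibliography}

\appendix
\section{Proofs}

\subsection{Proof of Lemma \ref{lem:basic}}

(a) The set $\mathcal T$ is closed and convex, and $\mathcal M(I,X_0,0)=\diag(2D,2R,2R_\epsilon)$.

We use the following fact. If $Q'$ is symmetric and $A^TQ'+Q'A\preceq0$, then $Q'\succeq0$ and $\ker Q'$ is $A$-invariant. The first claim holds because $A$ is Hurwitz. For the second, $Q'v=0$ gives $v^T(A^TQ'+Q'A)v=0$, hence $(A^TQ'+Q'A)v=0$, hence $Q'Av=0$.

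Let $(Q',X',Z')$ be a recession direction of $\mathcal T$. Then $A^TQ'+Q'A\preceq0$ and $AX'+X'A^T\preceq0$. The last diagonal block of $\mathcal M$ is constant, so $Q'g=X'g=0$. Thus $\ker Q'$ is $A$-invariant and contains the range of $g$, and $Q'=0$ by controllability. In the same way $X'=0$ by observability, and then $Z'=0$. Therefore $\mathcal T$ is bounded.

Finally, let $Qv=0$ at a point of $\mathcal T$. Then $\Lambda^Tv=0$ and $v^Tg=-v^T\Lambda\Gamma^T=0$. So $\ker Q$ is an $A$-invariant subspace of $\ker g^T$, and is trivial by observability.

(b) In either model write $x=x^0+\bar x$, where $x^0$ is the stationary open-circuit state and $d\bar x=(A\bar x+gu)dt$ with $\bar x(0)=0$. Then $d\phi=(g^T\bar x+R_\epsilon u)dt+de$, where $e$ is the open-circuit value of $\phi$. The process $e$ is centred Gaussian with stationary increments and quadratic variation $2T_0R_\epsilon t$. In the model \eqref{eq:fict}, its covariance density at lag $t>0$ is
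\[
g^Te^{At}\left(Xg+\sqrt{T_0}\,\Sigma\Gamma^T\right)=g^Te^{At}X_0g ,
\]
as in \eqref{eq:source}. So $(\xi(0),e,B_c)$ has the same law in both models. The pair $(\bar x,\xi)$ solves the same equation in both, with locally Lipschitz coefficients, driven by the continuous semimartingale $(t,e,B_c)$. Up to explosion, the solution is the limit in probability of its Euler approximations \cite[Chapter~V]{protter}, which are fixed measurable functions of $(\xi(0),e,B_c)$. Its law is therefore the same.

\subsection{Proof of Proposition \ref{prop:bound}}

\emph{Step 1: an energy identity along trajectories.}
By Lemma~\ref{lem:basic} we may use the source \eqref{eq:fict}. With $z=(x,\xi)$ and $\mathbf B=(B,B_c)$, the interconnection reads $dz=f\,dt+\sigma\circ d\mathbf B$, where
\[
f=\begin{pmatrix}Ax+gu\\ (J_c-bb^T)\nabla H-g_c(g^Tx+R_\epsilon u)\end{pmatrix},\qquad
\sigma=\begin{pmatrix}\Sigma&0\\-\sqrt{T_0}\,g_c\Gamma&-\sqrt{2T_0}\,b\end{pmatrix}.
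\]
The columns $\sigma_j$ of $\sigma$ are divergence-free. Put
\[
V=\tfrac12x^TQx+H,\qquad
\beta=\frac1{\sqrt{T_0}}\begin{pmatrix}\Lambda^Tx-\Gamma^Tu\\-\sqrt2\,b^T\nabla H\end{pmatrix},\qquad
\tilde f=f+\sigma\beta .
\]
From \eqref{eq:kyp} and the definition of $\delta$,
\begin{equation}
f\cdot\nabla_zV=-\frac{T_0}2|\beta|^2,\qquad
\sigma^T\nabla_zV=T_0\beta+\begin{pmatrix}\delta^TQx\\0\end{pmatrix}.
\label{eq:grad}
\end{equation}
Let $h=\dv_\xi(g_cR_\epsilon u+bb^T\nabla H)$. Then
\[
\dv f=\tr A-h,\qquad
\sum_j\sigma_j\cdot\nabla_z\beta_j=\dv(\sigma\beta)=\frac{\tr Z}{\sqrt{T_0}}+2h .
\]
By \eqref{eq:grad}, the It\^o correction in $dV$ is
\[
\frac{T_0}2\dv(\sigma\beta)+\frac12\tr(\Sigma^TQ\delta)
=T_0h-\tr(QAX)=T_0\dv\tilde f+\mathcal B .
\]
Define the random work $\mathsf W_t=-\int_0^t\partial_tH\,dt'$, and
\[
M_t=\int_0^tx^TQ\delta\,dB,\qquad
\Psi_t=\int_0^t\beta^Td\mathbf B+\int_0^t\left(\dv\tilde f-\tfrac12|\beta|^2\right)dt' .
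\]
Writing $V_t=V(z(t),t)$, we have shown that
\begin{equation}
T_0\Psi_t-V_t=\mathsf W_t-t\mathcal B-M_t-V_0 .
\label{eq:path}
\end{equation}

\emph{Step 2: a change of variables.}
Let $\mathbf E_{z_0}$ denote expectation from the initial point $z_0$, with trajectories that explode before time $t$ given zero weight. We claim that
\begin{equation}
\int\mathbf E_{z_0}\left[e^{\Psi_t-V_t/T_0}\right]dz_0\le\mathcal Z_t:=\int e^{-V(z,t)/T_0}dz .
\label{eq:ift}
\end{equation}
By monotone convergence, it suffices to prove this for the trajectories that stay in a fixed ball up to time $t$. We may then multiply $f$, $\sigma$ and $\beta$ by a smooth, compactly supported cut-off equal to one near the ball.

By Girsanov's theorem, the weight $\exp(\int\beta^Td\mathbf B-\frac12\int|\beta|^2dt')$ replaces the drift $f$ by $\tilde f$. A Stratonovich equation with smooth, compactly supported coefficients generates a flow of diffeomorphisms $\varphi_t$, whose Jacobian determinant is
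$\exp(\int\dv\tilde f\,dt'+\sum_j\int\dv\sigma_j\circ d\mathbf B_j)$ \cite[Chapter~4]{kunita}.
On trajectories that stay in the ball, the second term vanishes. The restricted left-hand side of \eqref{eq:ift} is therefore at most
\[
\E\int e^{-V(\varphi_t(z_0),t)/T_0}\det\nabla\varphi_t(z_0)\,dz_0=\mathcal Z_t .
\]

\emph{Step 3: averaging.}
Let $\rho_0$ be the density of $z(0)$. By \eqref{eq:ift},
\[
\E\exp\left(\Psi_t-V_t/T_0-\ln\rho_0(z(0))\right)\le\mathcal Z_t .
\]
The exponent is integrable, by \eqref{eq:path} and Definition~\ref{def:engine}. Moreover $\E M_t=0$, because $x$ is square integrable when $u$ is. Jensen's inequality gives
\[
W(t)\le t\mathcal B+\E\left[V_0+T_0\ln\rho_0(z(0))\right]+T_0\ln\mathcal Z_t .
\]
The terms in $\xi$ contribute $\mathcal F_0-\mathcal F_{\rm eq}(t)$. The terms in $x$ contribute
\[
\tfrac12\tr(QX)-\tfrac{T_0}2\ln\det(2\pi eX)+\tfrac{T_0}2\ln\det(2\pi T_0Q^{-1}),
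\]
which is the last term of \eqref{eq:bound}.

\subsection{Proof of Lemma \ref{lem:cycle}}

Let $\theta(t)$ rise from $0$ to $t_1$ at unit speed, return to $0$ at speed $\lambda$, and repeat. Take $J_c=0$, a nondegenerate centred Gaussian $\xi(0)$, and
\[
H=\tfrac12\zeta^TS\zeta,\qquad\zeta=e^{F\theta(t)}\xi,\qquad\text{so that}\quad
\partial_tH=\dot\theta\,\zeta^TSF\zeta .
\]

While $\theta$ rises, set $g_c=e^{-F\theta}G$ and $b=0$. Then \eqref{eq:engine} is exactly \eqref{eq:load}, and the steady work rate is $-\tr(SF\Xi)$.

While $\theta$ falls, set $g_c=0$ and $b=\sqrt\gamma\,e^{-F\theta}S^{-1/2}$. The source is in open circuit, and
\[
d\zeta=-(\lambda F+\gamma I)\zeta\,dt-\sqrt{2\gamma T_0}\,S^{-1/2}dB_c .
\]
For large $\gamma$ this equation is stable. Its steady covariance $\Xi_\gamma$ tends to $T_0S^{-1}$ as $\gamma\to\infty$, and its steady work rate is $\lambda\tr(SF\Xi_\gamma)$.

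Fix $\lambda$ and such a $\gamma$. In the variables $(x,\zeta)$, both strokes are time-invariant and exponentially stable. For large $t_1$, the covariance at the switching times is therefore bounded, uniformly in $t_1$ and in the number of cycles. Each cycle lasts $t_1(1+1/\lambda)$ and delivers the work
\[
t_1\left[-\tr(SF\Xi)+\tr(SF\Xi_\gamma)\right]+O(1).
\]
Letting $t_1$, then $\gamma$, then $\lambda$ tend to infinity gives \eqref{eq:net}.

\subsection{Proof of Proposition \ref{prop:kkt}}

\emph{Step 1: a duality identity.}
The inequality $\mathcal S\succeq0$ for \eqref{eq:S} forces $Y\succ0$, since the block $-\sqrt{T_0}\,I$ is invertible. The Schur complement of $T_0Y$ in $\mathcal S$ is
$\left(\begin{smallmatrix}\Delta&-L\\-L^T&\Phi\end{smallmatrix}\right)$.
Hence $\mathcal S\succeq0$ is equivalent to $\Omega\succ0$ together with \eqref{eq:D3}. Next,
\begin{multline}
\tfrac12\tr(\mathcal{SM})=-T_0\tr(YAX)-\tr(QAU)+\tr(R_\epsilon\Phi_0)-\sqrt{T_0}\,\tr Z\\
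-T_0\tr\left(N^T(X_0-X)g\right)-\tr\left(L_0^T(Q-I)g\right).
\label{eq:SM}
\end{multline}
Multiplying \eqref{eq:D2} by $Q$ and taking the trace gives
$\tr(QAU)+\tr(L_0^TQg)=\tr(QAX)$. Substituting this in \eqref{eq:SM} shows that $\mathcal B-\frac12\tr(\mathcal{SM})=\tilde p$. Also, \eqref{eq:D1} and \eqref{eq:faurre} give
\begin{multline*}
\tfrac12\tr(Y\Upsilon)=\tr(g^TK)-\tr\left(A+\tfrac12Y\Sigma\Sigma^T\right)\\
+\tr\left(N^T(X_0-X)g\right)-T_0\tr(R_\epsilon K^TYK).
\end{multline*}
So for every point of $\mathcal T$ and every design for its noise model,
\begin{equation}
\mathcal B-\tfrac12\tr(\mathcal{SM})=\tilde p=p+\tfrac{T_0}2\tr(\Omega^{-1}\Upsilon).
\label{eq:dual}
\end{equation}
The second equality does not involve $Q$ or $Z$, and holds for any noise model.

\emph{Step 2: existence of a multiplier.}
Let $A^TQ_1+Q_1A=AX_1+X_1A^T=-I$. For small $s>0$ we have $\mathcal M(I+sQ_1,X_0+sX_1,0)\succ0$. Indeed, the first two diagonal blocks dominate $sI$, the third is $2R_\epsilon\succ0$, and the only nonzero off-diagonal blocks are $O(s)$ and lie in the last row and column.

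Since $\mathcal T$ is convex, a local minimizer of $\mathcal B$ also minimizes over $\mathcal T$ the linearization of $\mathcal B$ at that point. This is a strictly feasible semidefinite program with an optimal solution. It therefore has a multiplier \cite[Section~5.9]{BV}: a matrix $\mathcal S\succeq0$ such that, at the minimizer, $\mathcal{SM}=0$ and $\mathcal B-\frac12\tr(\mathcal{SM})$ has zero gradient in $(Q,X,Z)$.

\emph{Step 3: the multiplier is an exact design.}
The gradient in $Z$ shows that the $(1,2)$ block of $\mathcal S$ is $-\sqrt{T_0}\,I$. We may thus name the other blocks as in \eqref{eq:S}. By Step~1 this defines $\Omega\succ0$, $K$, $\Delta$, $L$ and $\Phi$ satisfying \eqref{eq:D3}. By \eqref{eq:B} and \eqref{eq:SM}, the vanishing of the gradient in $Q$ is \eqref{eq:D2}, and that of the gradient in $X$ is
\begin{equation}
\Lambda\Lambda^T+T_0\left(YA_K+A_K^TY\right)=0 .
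\label{eq:gradX}
\end{equation}
Since $\mathcal{SM}=0$, the matrix $\mathcal S$ annihilates the block column formed by $\Sigma,\Lambda,\Gamma$. The first block row of this relation reads
\[
T_0Y\Sigma-\sqrt{T_0}\,\Lambda-T_0^{3/2}N\Gamma=0,\qquad\text{that is,}\quad
\Lambda=\sqrt{T_0}\,Y\Sigma_K .
\]
Substituting in \eqref{eq:gradX} gives $T_0Y\Upsilon Y=0$, so the design is exact. Finally \eqref{eq:dual} gives $p=\mathcal B$.

\subsection{Proof of Proposition \ref{prop:load}}

\emph{Step 1: reduction to $\Delta\succ0$.}
By controllability, the solution of $A\Delta_1+\Delta_1A^T+gg^T=0$ is positive definite. Add a small positive multiple of $(\Delta_1,\,g/2,\,g^T\Delta_1^{-1}g/4)$ to $(\Delta,L,\Phi)$. This gives an exact design whose value is arbitrarily close to $p$. We may therefore assume $\Delta\succ0$, and then $\Phi\succeq L^T\Delta^{-1}L$.

\emph{Step 2: the port of the load.}
Let $\zeta\in\R^{n+m}$ and $c>0$. Put $K_1=L_0^T\Delta^{-1}K$, $\Pi=(I_n\ \ 0)$, $\Xi=\diag(\Delta,I_m)$, and
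\[
G=\begin{pmatrix}-K\\cI_m\end{pmatrix},\qquad
\Theta=\begin{pmatrix}L_0^T\Delta^{-1}&\ cT_0I_m+K_1/c\end{pmatrix}.
\]
Then $\Theta G=c^2T_0I_m$. The matrix
\[
S=\frac{\Theta^T\Theta}{c^2T_0}+I-G(G^TG)^{-1}G^T
\]
satisfies $G^TS=\Theta$. It is positive definite, because $v^TSv=0$ implies $v=Ga$ for some $a$ and then $\Theta Ga=0$. So the output of the load is $u=\Theta\zeta$.

\emph{Step 3: the dynamics of the load.}
Take
\[
F=\bar F+G(g^T\Pi+R_\epsilon\Theta),\qquad
\bar F=\left(\mathcal J-T_0GR_\epsilon G^T\right)\Xi^{-1},
\]
with a skew-symmetric $\mathcal J$ to be chosen. Connect the load to \eqref{eq:fict}, and let $\tilde x=x-\Pi\zeta$. Since $\Pi G=-K$,
\begin{align*}
d\tilde x&=A_K\tilde x\,dt+(A\Pi+g\Theta-\Pi\bar F)\zeta\,dt+\Sigma_K\,dB,\\
d\zeta&=\bar F\zeta\,dt-Gg^T\tilde x\,dt-\sqrt{T_0}\,G\Gamma\,dB .
\end{align*}
We want $\diag(\Omega,\Xi)$ to be a stationary covariance of $(\tilde x,\zeta)$. The first diagonal block of the Lyapunov equation is $\Upsilon=0$. The second holds because $\mathcal J$ is skew-symmetric. The off-diagonal block is
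\begin{equation}
\Pi\mathcal J=(A\Pi+g\Theta)\Xi-\left(\Omega g+\sqrt{T_0}\,\Sigma_K\Gamma^T+T_0KR_\epsilon\right)G^T .
\label{eq:J}
\end{equation}
This prescribes the first $n$ rows of $\mathcal J$. They can be completed to a skew-symmetric matrix if their leading $n\times n$ block is skew-symmetric. That block plus its transpose equals
\[
A\Delta+\Delta A^T+gL_0^T+L_0g^T+\Omega gK^T+Kg^T\Omega+\Sigma\Sigma^T-\Sigma_K\Sigma_K^T ,
\]
which is the left-hand side of \eqref{eq:D2} plus $\Upsilon$, hence zero. So $\mathcal J$ exists.

\emph{Step 4: the net power.}
Using $SG=\Theta^T$ and $\Pi\,\Xi\,\Theta^T=L_0$, we find
\begin{align*}
\tr(SF\Xi)&=\tr(g^TL_0)+\tr(R_\epsilon\Theta\,\Xi\,\Theta^T)-T_0\tr(R_\epsilon\Theta G),\\
\tr F&=-\tr(g^TK)+\tr(R_\epsilon\Theta G)-T_0\tr(R_\epsilon G^T\Xi^{-1}G).
\end{align*}
Let $\Theta_1=\Theta-T_0G^T\Xi^{-1}=(L^T\Delta^{-1}\ \ K_1/c)$. Then
\begin{equation}
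\begin{aligned}
-\tr(SF\Xi)+T_0\tr F&=-\tr(g^TL)-\tr(R_\epsilon\Theta_1\Xi\,\Theta_1^T)\\
&\ge p-c^{-2}\tr(R_\epsilon K_1K_1^T),
\end{aligned}
\label{eq:value}
\end{equation}
and the error term is small for large $c$.

\emph{Step 5: stability.}
The closed loop could have undamped modes, which we now remove. In the variables $(x,\zeta)$, its drift and noise matrices are
\[
\mathcal A=\begin{pmatrix}A&g\Theta\\-Gg^T&F-GR_\epsilon\Theta\end{pmatrix},\qquad
\sigma=\begin{pmatrix}\Sigma\\-\sqrt{T_0}\,G\Gamma\end{pmatrix}.
\]
Step~3 provides $\mathcal X\succ0$ with $\mathcal{AX}+\mathcal{XA}^T+\sigma\sigma^T=0$. Hence no eigenvalue of $\mathcal A$ has positive real part, and the integral
\[
\mathcal X_s=\int_0^\infty e^{\mathcal At}\sigma\sigma^Te^{\mathcal A^Tt}dt
\]
converges, with $\mathcal X_s\preceq\mathcal X$. Let $\mathcal V$ be the reachable subspace of $(F,G)$. Restrict the load, with its quadratic form $S$, to $\mathcal V$; it is again of the form \eqref{eq:load}. The subspace $\R^n\times\mathcal V$ is $\mathcal A$-invariant and supports $\mathcal X_s$. We check three facts.

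First, the restricted load is stabilizing. By \eqref{eq:faurre}, the symmetric matrix $\mathcal X_s+\diag(X_0-X,0)$ solves the Lyapunov equation on $\R^n\times\mathcal V$ with the noise covariance $\diag(2D,\,2T_0GR_\epsilon G^T)$. A left eigenvector $(v_x,v_\zeta)$ of the restricted drift, with a purely imaginary eigenvalue, must annihilate this covariance. As $R_\epsilon\succ0$, this gives $v_\zeta^*G=0$. The eigenvector equation then gives $v_x=0$, because $A$ is Hurwitz. So $v_\zeta$ is a left eigenvector of $F|_{\mathcal V}$ with $v_\zeta^*G=0$, which contradicts reachability.

Second, $\tr F|_{\mathcal V}=\tr F$. Indeed, the dynamics induced by $F$ on $\R^{n+m}/\mathcal V$ is noise-free and preserves a positive definite covariance, so its trace is zero.

Third, the work rate does not decrease. The matrix $\mathcal X_c=\mathcal X-\mathcal X_s\succeq0$ satisfies $\mathcal{AX}_c+\mathcal X_c\mathcal A^T=0$. Multiplying by $\diag(I,S)$ and taking the trace gives
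\[
\tr\left(SF(\mathcal X_c)_{\zeta\zeta}\right)
=\tr\left(R(\mathcal X_c)_{xx}\right)+\tr\left(\Theta^TR_\epsilon\Theta(\mathcal X_c)_{\zeta\zeta}\right)\ge0 .
\]
The steady covariance of the restricted load is $(\mathcal X_s)_{\zeta\zeta}=\Xi-(\mathcal X_c)_{\zeta\zeta}$, so its work rate is at least $-\tr(SF\Xi)$.

The restricted load is thus stabilizing, and its net power is at least \eqref{eq:value}.

\subsection{Proof of Proposition \ref{prop:sdp}}

By a Schur complement, \eqref{eq:sdp} is equivalent to $Y\Upsilon Y\succeq0$. The feasible points of the program are therefore the designs for $X_+$.

Expanding with \eqref{eq:faurre} gives
\[
-\Upsilon=A_K(\Omega-X)+(\Omega-X)A_K^T-X_0gK^T-Kg^TX_0+2T_0KR_\epsilon K^T .
\]
So $\Upsilon$ depends on $\Omega$ and on the noise model only through $\Omega-X$, and the same holds for \eqref{eq:D2}. A design for $X$ can thus be moved to another noise model $X'$ by replacing $\Omega$ with $\Omega+X'-X$, provided this matrix is positive definite. The move preserves $\Upsilon$ and $p$.

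Let $(Q^\star,X^\star,Z^\star)$ be a minimizer in \eqref{eq:main}. Since $X_+\succeq X^\star$, the exact design of Proposition~\ref{prop:kkt} can be moved to $X_+$. By \eqref{eq:dual}, it has $\tilde p=p=P^\star$ there.

Conversely, consider a design for $X_+$ with $\Upsilon\succ0$. Then $A_K$ is Hurwitz by \eqref{eq:D1}. The matrix $\Omega'=\Omega+X^\star-X_+$ satisfies $A_K\Omega'+\Omega'A_K^T\preceq-\Upsilon$, so $0\prec\Omega'\preceq\Omega$. Applying \eqref{eq:dual} at the minimizer to the moved design, and using $\tr(\mathcal{SM})\ge0$, we get
\[
\tilde p=p+\tfrac{T_0}2\tr(\Omega^{-1}\Upsilon)
\le p+\tfrac{T_0}2\tr(\Omega'^{-1}\Upsilon)\le\mathcal B(Q^\star,X^\star,Z^\star)=P^\star .
\]

It remains to see that designs with $\Upsilon\succ0$ are dense in the feasible set. Since $Y\Upsilon Y$ is matrix-concave in $(Y,N)$, it is enough to find one. Take $K=0$ and $\Omega=X_++X_1$, where $AX_1+X_1A^T=-I$, so that $\Upsilon=I$. By controllability, choose $K_c$ such that $A_c=A+gK_c$ has all its eigenvalues in the open right half-plane. Let $\Delta\succ0$ solve $A_c\Delta+\Delta A_c^T=I$. Then $L=\Delta K_c^T$ and $\Phi=K_c\Delta K_c^T$ satisfy \eqref{eq:D2} and \eqref{eq:D3}.

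\subsection{Proof of Corollary \ref{cor:rc}}

The numbers in \eqref{eq:Te} satisfy $1-Q=2\sqrt{\kappa Q}$ and $X-T=2\sqrt{\kappa T_0X}$, and we have $\kappa g^2=kR_\epsilon$. Hence \eqref{eq:kyp} and \eqref{eq:faurre} hold with
\[
\Gamma=\sqrt{2R_\epsilon},\qquad\Lambda=-\sqrt{2kQ},\qquad\Sigma=-\sqrt{2kX}.
\]
Then $\mathcal B=\frac12Q\delta^2=k(\sqrt{T_e}-\sqrt{T_0})^2$, which bounds $P^\star$ by Proposition~\ref{prop:bound}. Factoring out $Q$ and using $Q^{-1/2}=\sqrt{1+\kappa}+\sqrt\kappa$ gives the form \eqref{eq:rc}.

For the converse, put $s=\sqrt{\kappa/(1+\kappa)}$ and $r=\sqrt{T_e/T_0}$. Then $Q=(1-s)/(1+s)$, and the identity $X-T=2\sqrt{\kappa T_0X}$ becomes
\begin{equation}
(1-s)T=T_0r\left[(1+s)r-2s\right].
\label{eq:r}
\end{equation}
The circuit \eqref{eq:RL} is the linear load with $S=1$, $G=\ell^{-1/2}$ and $F=-R_1/\ell=-k(r-1)$. We have $R_\epsilon/\ell=ksr$ and $\omega^2:=1/(\ell C)=k^2r(1-s^2)/s$. The closed loop is
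\begin{align*}
dx&=(-kx+\omega\zeta)\,dt+\sqrt{2kT}\,dB_1,\\
d\zeta&=\left(-\omega x-k[(1+s)r-1]\zeta\right)dt-\sqrt{2ksrT_0}\,dB_0 .
\end{align*}
Its drift matrix has trace $-k(1+s)r<0$ and determinant $k^2[(1+s)r/s-1]$. The determinant is positive by \eqref{eq:r}, so the load is stabilizing.

Let $q=kT_0(1+s)r(r-1)$. The stationary moments are
\[
\E x^2=T-q/k,\qquad\E x\zeta=-q/\omega,\qquad\E\zeta^2=T_0r .
\]
Indeed, the two diagonal entries of the Lyapunov equation hold identically, and the off-diagonal entry reduces to $(1-s)(T-T_0r)=q/k$, which is \eqref{eq:r}. By \eqref{eq:net},
\[
w_{\rm net}=k(r-1)(T_0r-T_0)=k\left(\sqrt{T_e}-\sqrt{T_0}\right)^2 ,
\]
and Lemma~\ref{lem:cycle} completes the proof. The heat rate drawn from $R_2$ is $k(T-\E x^2)=q$, which gives \eqref{eq:eta}.

\end{document}
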